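\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{proper}[lem]{Property}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmonep}{Theorem $\mathbf{1'}$}
\newtheorem*{thmtwop}{Theorem $\mathbf{2'}$}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{notat}[lem]{Notation}

\newcommand{\cF}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\inte}{int}

\title[Few non-compact leaves]{A short proof of Vogt's theorems on
foliations with few non-compact leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vogt showed that a codimension 2 foliation of a compact manifold with at
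most countably many non-compact leaves is a Seifert fibration. We give a
short self-contained proof which applies directly to topological
foliations. The induction over the Epstein hierarchy is replaced by one
cut-and-paste operation along a circle, and the theory of pointwise
periodic homeomorphisms by the fact that braid groups have no torsion. We
also shorten the proof of Vogt's companion theorem in arbitrary
codimension, and recover the refined forms of both results.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

If a foliation of a compact manifold has non-compact leaves, how few of
them can there be? Hurder asked whether their number can be finite or
countable (\cite{L}, Problem A.3.1). In codimension 1 it cannot, because by
a theorem of Haefliger \cite{Hae} these leaves fill an open set. In higher
codimension their union may be nowhere dense. Nevertheless Vogt \cite{Vo3}
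obtained the same answer in the two cases below. A \emph{Seifert fibration}
is a foliation in which every leaf is compact and has finite holonomy. The
boundary of a foliated manifold is understood to consist of leaves.

\begin{thmone}[Vogt]
A topological foliation of codimension $2$ on a compact manifold with at
most countably many non-compact leaves is a Seifert fibration.
\end{thmone}

\begin{thmtwo}[Vogt]
An oriented $p$-dimensional $C^1$-foliation of a compact manifold with at
most countably many non-compact leaves is a Seifert fibration, provided
some closed $p$-form has positive integral over each compact leaf.
\end{thmtwo}

Our main purpose is to give a simple proof of Theorem 1. This theorem
contains the results of Epstein \cite{Ep1}, Edwards--Millett--Sullivan
\cite{EMS} and Vogt \cite{Vo1} on codimension 2 foliations with all leaves
compact. We do not assume these results.

The existing proofs follow a plan due to Epstein. Let $B$ be the \emph{bad
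set}, where the size of the leaves is not locally bounded. One first builds
a compact transverse surface which meets all leaves of $B$ and whose
boundary avoids $B$. A version of a theorem of Weaver \cite{Wea} then bounds
the number of points in which nearby leaves meet the surface, and so $B$ is
empty. Both halves are laborious. The surface is built by descending through
a transfinite hierarchy of bad sets. At each level one treats the exceptional
leaves of a Seifert fibred set, and then adjusts and joins embedded
transversals one bundle chart at a time. For these adjustments, and for the
key step of Weaver's theorem, \cite{Vo3} refers to \cite{Vo2}. That step
uses derivatives. Its topological substitute rests on Epstein's long paper
\cite{Ep3}.

We keep the plan and carry out both halves differently.

First, our transverse surfaces do not lie in the manifold and are not even
mapped to it. They are abstract surfaces whose changes of charts are
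holonomy maps, so they can be copied, cut and pasted freely. The property of
admitting such a surface is open among compact saturated sets. Hence, if $B$
does not have it, there is a minimal set which does not. It then suffices to
extend a surface across \emph{one} disc, which we are free to choose.
Neither the hierarchy nor exceptional leaves appear.

Second, we obtain the topological Weaver theorem from a local lemma about a
single homeomorphism of the plane (Lemma~\ref{braid}). Its proof comes down
to the observation that a braid with a trivial power is trivial.

The argument gives the following statement, in which the manifold need not
be compact. Theorem 1 is a special case, since a leaf meets a transversal in
a countable set.

\begin{thmA}
Let $\cF$ be a topological foliation of codimension $2$ with compact bad
set. Suppose that the non-compact leaves meet a complete transversal in a
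countable union of totally disconnected compact sets. Then $\cF$ is a
Seifert fibration.
\end{thmA}

Vogt deduces Theorems 1 and 2 from two finer statements, which we also
prove. They are phrased in terms of the Epstein hierarchy of the foliated
manifold $M$. Put $B_0=M$. To get $B_{\alpha+1}$, discard from $B_\alpha$
each leaf that crosses an open transverse disc which the leaves of $B_\alpha$
meet a bounded number of times. Take intersections at limit ordinals, and
put $B_\infty=\bigcap_\alpha B_\alpha$. Let $N_\alpha$ consist of the
non-compact leaves in $B_\alpha\sm B_{\alpha+1}$.

\begin{thmonep}[Vogt]
Suppose that $\cF$ has codimension $2$ and that $B_1\cup N_0$ is compact.
Then
\begin{itemize}
\item[(i)] $B_\infty\neq\emptyset$, and $\dim B_\infty>\dim\cF$ if
$B_\infty$ contains no compact leaf; or
\item[(ii)] some $N_\alpha$ has dimension greater than $\dim\cF$; or
\item[(iii)] $\cF$ is a Seifert fibration.
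\end{itemize}
\end{thmonep}

\begin{thmtwop}[Vogt]
Suppose that $\cF$ is oriented, $C^1$ and $p$-dimensional, that
$B_1\cup N_0$ is compact, and that a closed $p$-form defined near this set
has positive integral over each compact leaf in $B_1$. Then
\begin{itemize}
\item[(i)] $B_\infty\ne\emptyset$; or
\item[(ii)] $N_0$ is a non-empty union of components of $M\sm B_1$; or
\item[(iii)] $\cF$ is a Seifert fibration.
\end{itemize}
\end{thmtwop}

In case (i) of either theorem, $B_\infty$ has no isolated leaf, and its
non-compact leaves are uncountable in number and form a dense $G_\delta$ in
it.

Several ingredients are borrowed. Equalizing intersection numbers by taking
multiple copies of a surface is Epstein's device (\cite{Ep1}, Section 10).
The use of derived sets in Proposition~\ref{weaver} follows \cite{Vo3},
Proposition 4.1, and the nested continua there come from the usual proof of
Sierpi\'nski's theorem on partitions of a continuum. Closest to
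Lemma~\ref{braid} in method is the work of B\'eguin, Crovisier and Le Roux
(\cite{BCL}, Section 9), who use linking numbers to show that connected sets
of fixed points are unlinked. Step 1 of our proof is a case of their
Corollary 9.5. For Theorem 2 the main ideas remain those of \cite{EMS} and
\cite{Vo3}. There our saving comes from evaluating the limit measure by one
application of the mass transport identity, instead of level by level in the
hierarchy.

Section~\ref{sec:count} fixes notation and collects standard facts.
Section~\ref{sec:braid} contains the lemma on plane homeomorphisms, and
Section~\ref{sec:two} completes the proof of Theorems A and 1. Theorem 2 is
proved in Section~\ref{sec:form}, and Theorems $1'$ and $2'$ in
Section~\ref{sec:hier}. Beyond textbook topology and foliation theory we use
only the classical results stated at the places where they are needed.

Manifolds are Hausdorff and second countable. A \emph{continuum} is a compact
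connected metric space with more than one point.

\section{Counting plaques}\label{sec:count}

Nothing in this section is new, and the codimension is arbitrary.

\begin{notat}
Fix a regular foliated atlas of $(M,\cF)$ (\cite{CC}, Section 1.2). Thus the
charts $P_i\times T_i$ form a locally finite cover, each is relatively
compact in a larger foliation chart, and a plaque of one chart meets at most
one plaque of another. Let $T$ be the disjoint union of the $T_i$. We
identify its points with plaques. A \emph{disc} is an open disc in $T$, or a
half-disc at the boundary. A \emph{holonomy map} is a homeomorphism between
open subsets of $T$ given locally by transport along paths in leaves.

We write $L_x$ for the leaf through $x$, and $\sat A$ for the union of the
leaves meeting $A$. Let $v(x)=v(L_x)\le\infty$ be the number of plaques in
$L_x$. The function $v$ is lower semicontinuous, and it is finite exactly on
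the compact leaves. The \emph{bad set} $B$ consists of the points with no
neighborhood on which $v$ is bounded. It is closed and saturated.
\end{notat}

\begin{proper}\label{basic}\leavevmode
\begin{itemize}
\item[(a)] Let $x_j\to x$ in $M$, and let $y_j$ be joined to $x_j$ by plaque
chains of bounded length. Along a subsequence, $y_j$ converges to a point
$y\in L_x$ and, in transverse coordinates at $x$ and $y$, a single holonomy
map defined near $x$ sends each $x_j$ to $y_j$. In particular $\sat A$ is
compact if $A$ is compact and $v$ is bounded on $A$.
\item[(b)] Let $O\subset T$ be open and $W\subset\sat O$ compact. There is a
constant $C$ such that every leaf $L$ has at most $C\cdot\#(L\cap O)$ plaques
meeting $W$.
\item[(c)] Let an open set $O\subset T$ meet a saturated set $K$, and let
$\#(L\cap O)$ be bounded for $L\subset K$. Then $O$ contains a disc which
meets $K$ and which no leaf of $K$ meets twice.
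\end{itemize}
\end{proper}

\begin{proof}
(a) Pass to a subsequence for which the chains run through the same charts,
and for which the $y_j$, as well as points chosen in the intersections of
consecutive plaques, converge. Consecutive limit points lie in a common
plaque of the corresponding larger chart. Take the holonomy along this
limiting chain.

(b) By compactness, finitely many sequences of charts suffice to reach every
plaque meeting $W$ by a chain starting in $O$. A chain is determined by its
first plaque and its sequence of charts.

(c) Let a leaf of $K$ meet $O$ in the largest possible number $r$ of points.
A small disc about one of them has $r$ disjoint holonomy images in $O$. A
leaf meeting this disc twice meets $O$ at least $2r$ times.
\end{proof}

\begin{lem}[compare \cite{Ep2}]\label{bad}
Leaves outside $B$ are compact and have finite holonomy. If $B$ is compact,
it has arbitrarily small compact saturated neighborhoods.
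\end{lem}

\begin{proof}
Let $v\le m$ near $a\in T$. Then $L_a$ is compact, so its holonomy group has
finitely many generators $h_1,\dots,h_r$. For $y$ near $a$ all words of
length at most $m$ in the $h_i^{\pm1}$ are defined at $y$. They take at most
$m$ values there, so these values form an orbit of the free group of rank
$r$. This group has only finitely many subgroups of index at most $m$, and
their intersection fixes every such $y$. So the holonomy group is finite.

Let $W$ be a compact neighborhood of $B$. Then $v$ is bounded on its frontier
$\Fr W$, so $\sat\Fr W$ is compact and misses $B$. The closure of
$\inte W\sm\sat\Fr W$ is a compact saturated neighborhood of $B$ in $W$.
\end{proof}

\begin{lem}\label{baire}
Suppose that $\{x\in T:v(x)=\infty\}$ is a countable union of compact sets
$E_i$. Let $K$ be closed and saturated. Every open subset of $T$ meeting $K$
contains a disc $D$ meeting $K$ such that either
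\begin{itemize}
\item[(i)] $K\cap D$ lies in one of the $E_i$, or
\item[(ii)] $v$ is bounded on $K\cap D$ and no leaf of $K$ meets $D$ twice.
\end{itemize}
\end{lem}

\begin{proof}
Apply Baire's theorem to the closed sets $E_i$ and $\{v\le m\}$, which cover
$K\cap T$. In the second case use Property~\ref{basic}(c).
\end{proof}

\section{Periodic points on a continuum}\label{sec:braid}

We use three elementary facts about continua (\cite{Na}, Chapters V and VI).
If $A$ is a proper subset of a continuum, the closure of each component of
$A$ meets the frontier of $A$ (\emph{boundary bumping}). If the complement of
a point $x$ in a continuum is split into two disjoint open sets, each of them
becomes connected when $x$ is added. If no component of a compact metric
space meets both of two closed subsets, these are separated by a closed and
open set.

We also use two facts about the plane. By the Schoenflies theorem and
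\cite{Kn}, a germ at $0$ of an orientation-preserving homeomorphism fixing $0$
extends to a homeomorphism of $\C$ which is isotopic to the identity relative
to $0$. The braid group, that is, the fundamental group of the space of
$k$-element subsets of $\C$, is torsion free \cite{FN}.

\begin{lem}\label{braid}
Let $Y$ be a continuum in a surface and let $a\in Y$. Let $h$ be an
orientation-preserving homeomorphism between neighborhoods of $a$ which has
$a$ as a non-isolated fixed point. If some power $h^n$, $n\ge1$, fixes all
points of $Y$ near $a$, then so does $h$.
\end{lem}

\begin{proof}
Take coordinates with $a=0$, extend the germ of $h$ to $\C$, and choose an
isotopy $h_t$ from the identity to $h$ fixing $0$. Extend it to
$0\le t\le n$ by $h_{t+1}=h_t\circ h$. The fixed point set $F$ of $h^n$ is
$h$-invariant, and each $x\in F$ traces a loop $h_t(x)$, $0\le t\le n$. For
distinct $x,y\in F$ let $\ell(x,y)$ be the winding number of $h_t(x)-h_t(y)$
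about $0$. The function $\ell$ is symmetric and locally constant.

\smallskip\noindent
\textbf{Step 1.} \emph{If $x\in F$ and $Z\subset F$ is a continuum, then
$\ell(x,\cdot)$ is constant on $Z\sm\{x\}$.}

Suppose that $\ell(x,y)\ne\ell(x,z)$. Then $x\in Z$, and $Z\sm\{x\}$ splits
into disjoint open sets $A\ni y$ and $A'\ni z$. The connected set
$A\cup\{x\}$ avoids $z$, so $\ell(z,x)=\ell(z,y)$. Likewise
$\ell(y,x)=\ell(y,z)$. By symmetry this is a contradiction.

\smallskip\noindent
\textbf{Step 2.} \emph{Normalizing the isotopy.}

Let $\Sigma_0$ be a small circle about $0$. By boundary bumping each point of
$Y$ inside $\Sigma_0$ is joined to $\Sigma_0$ by a continuum in $F$. Let
$\Sigma$ be a circle about $0$ so small that all $h^i(\Sigma_0)$,
$0\le i<n$, lie outside it. Call a point \emph{anchored} if a continuum in
$F$ joins it to $\Sigma$. For $x\in Y$ near $0$, all points of the $h$-orbit
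of $x$ are then anchored. In particular a continuum in $F$ joins $0$ to some
$z_0\in\Sigma$.

Choose round open discs $V\subset V'$ about $0$ such that $h_t(V)\subset V'$
and $h_t(\Sigma)\cap V'=\emptyset$ for $0\le t\le n$. For
$y\in F\cap V\sm\{0\}$ we have
\[
\ell(y,0)=\ell(y,z_0)=\ell(0,z_0),
\]
by Step 1 and by contracting the loop of $y$ to $0$ in $V'$. This common value
is a multiple $kn$ of $n$, because we may take for $y$ a fixed point of $h$.
Replacing $h_t$ by $e^{-2\pi i kt}h_t$ makes it zero and preserves the
properties of $V$ and $V'$. A continuum which meets $V$ meets $V\sm\{0\}$.
So Step 1 now gives
\begin{equation}\label{zero}
\ell(0,z)=0\quad\text{whenever a continuum in $F$ joins $z\in\Sigma$ to $V$.}
\end{equation}

\smallskip\noindent
\textbf{Step 3.} \emph{For every finite set $P\subset V$ of anchored points,
the pure braid $h_t(P)$, $0\le t\le n$, is trivial.}

We use induction on $\#P$, the case $\#P\le1$ being clear. Let $Z\subset F$ be
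a continuum joining a point of $P$ to a point $z\in\Sigma$. By boundary
bumping, the component $A$ of $z$ in $Z\sm P$ has some $p\in P$ in its
closure. Put $Q=P\sm\{p\}$. The free homotopy class of the braid of
$Q\cup\{x\}$ is a locally constant function of $x\in F\sm Q$. So it is
constant on the connected set $A\cup\{p\}$, and it suffices to show that the
braid of $Q\cup\{z\}$ is trivial. Now $Q$ moves inside $V'$, where its braid
can be contracted by the inductive hypothesis. The point $z$ moves outside
$V'$, where its loop can be contracted by \eqref{zero}. This proves Step 3.

\smallskip
Finally let $P$ be the $h$-orbit of a point $x\in Y$ near $0$. Then $h_t(P)$,
$0\le t\le1$, is a braid whose $n$-th power is trivial by Step 3. So the braid
is trivial, and so is the permutation $h|P$ which it induces.
\end{proof}

\section{Foliations of codimension 2}\label{sec:two}

In this section $\cF$ satisfies the hypotheses of Theorem A. Thus $B$ is
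compact, and Lemma~\ref{baire} applies with totally disconnected sets $E_i$.
Taking $K=M$ in that lemma shows that $B\cap T$ is nowhere dense in $T$. We
have to prove that $B$ is empty. Doubling $M$ along its boundary and passing
to a double cover affect neither the hypotheses nor this conclusion. So we
assume that $\partial M=\emptyset$ and that $\cF$ is transversely oriented.

\begin{defn}
A \emph{transverse surface} is a surface $S$ without boundary, with an atlas
of charts taking values in $T$ whose changes of charts are holonomy maps. It
need not be compact or connected, and it may be empty. Each point of $S$
belongs to a well-defined leaf. For saturated $K$ let $S_K$ be the set of
points of $S$ belonging to leaves of $K$. We call $S$ a \emph{section} of a
compact saturated set $K$ if $S_K$ is compact and contains a point of every
leaf of $K$.
\end{defn}

Holonomy maps between transverse surfaces are defined by means of the charts.
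They preserve orientation. Given a section $S$ of $K$, let $d(x)$ be the
number of points of $S$ belonging to $L_x$. Like $v$, this function is lower
semicontinuous. Finitely many charts cover $S_K$, so Property~\ref{basic}(b)
gives a constant $C$ with
\begin{equation}\label{compare}
C^{-1}d\le v\le Cd\quad\text{on }K.
\end{equation}
Together with Property~\ref{basic}(a) and the compactness of $S_K$, this
yields the following.

\begin{proper}\label{sheets}
Let $x_j\to x$ in a transverse surface, where the $x_j$ belong to leaves of
$K$ and $d(x_j)=r<\infty$. Then there are holonomy maps $g_1,\dots,g_r$ from a
neighborhood of $x$ into $S$ such that $g_1(x_j),\dots,g_r(x_j)$ are distinct
for all $j$ in a subsequence. \qed
\end{proper}

\begin{lem}\label{open}
If $K$ has a section, then so does every compact saturated set in some
neighborhood of $K$.
\end{lem}

\begin{proof}
Let $S'$ be a relatively compact open neighborhood of $S_K$ in $S$. Write
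$\Fr S'$ as a finite union of compact sets lying in charts, and place these
sets on transversals in $M$. We get a compact set $A\subset M\sm K$ which
meets the same leaves as $\Fr S'$. Then $S'$ is a section of every compact
saturated subset of the open set $(\sat S')\sm A$.
\end{proof}

Here is our form of Weaver's theorem. For $a\in S_K$ put
\[
e(a)=\liminf_{b\to a,\ b\in S_K\sm\{a\}}d(b),
\]
with $e(a)=\infty$ if $a$ is isolated in $S_K$. By semicontinuity $d\le e$.

\begin{prop}\label{weaver}
Let $S$ be a section of $K$. Then $e$ is constant and finite on every
continuum $Y\subset S_K$.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{The assertion holds if $d$ is bounded on $Y$.}

Let $d\le m$ on $Y$, and let $a\in Y$. Since $Y$ has no isolated points,
$e(a)\le m$. It is enough to show that $d=e(a)$ on a punctured neighborhood of
$a$ in $Y$, for then $e$ is locally constant on $Y$. If this fails, there are
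$y_j\to a$ in $Y$ and $b_j\to a$ in $S_K\sm\{a\}$ with
\[
d(y_j)=r>e(a)=d(b_j).
\]
Apply Property~\ref{sheets} to the $y_j$. Since $d(b_j)<r$, two of the
resulting maps, say $g_1$ and $g_2$, agree at infinitely many $b_j$. So $a$ is
a non-isolated fixed point of $h=g_2^{-1}g_1$. For $y\in Y$ near $a$, two of
the points $y,h(y),\dots,h^m(y)$ coincide, whence $h^{m!}(y)=y$. By
Lemma~\ref{braid}, $h(y_j)=y_j$ for large $j$. This contradicts
$g_1(y_j)\ne g_2(y_j)$.

\smallskip\noindent
\textbf{Step 2.} \emph{The function $d$ is bounded on every continuum in
$S_K$.}

The set $\{e\le m\}$ is the set of accumulation points of $\{d\le m\}$. So it
is compact, and only countably many points satisfy $d<e=\infty$. By
\eqref{compare} and the hypothesis of Theorem A, $S_K$ is therefore covered by
countably many compact sets $F$, each of which is either a set $\{e\le m\}$ or
a totally disconnected subset of $\{e=\infty\}$.

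Call a continuum \emph{wild} if $d$ is not bounded on it. We claim that for
each such $F$, every wild continuum $Y$ contains a wild continuum disjoint
from $F$. We may assume that $Y$ meets $F$. Clearly $Y\not\subset F$, so pick
$y\in Y\sm F$. For small $\varepsilon>0$ let $Y_\varepsilon$ be the component
of $y$ in $\{x\in Y:\operatorname{dist}(x,F)\ge\varepsilon\}$. By boundary
bumping it is a continuum at distance exactly $\varepsilon$ from $F$. So the
closure $Y_0$ of $\bigcup Y_\varepsilon$ is a continuum which meets $F$.

Suppose that no $Y_\varepsilon$ is wild. By Step 1, $e=e(y)<\infty$ on all of
them. Hence $d\le e(y)$ on $Y_0$, and by Step 1 again $e=e(y)$ on $Y_0$. But
for either kind of $F$, a finite value taken by $e$ outside $F$ is not taken on
$F$. This proves the claim.

If a wild continuum existed, the claim would give a decreasing sequence of
continua whose intersection misses every $F$. That is impossible.
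\end{proof}

\begin{prop}\label{exist}
The bad set has a section.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{open}, the intersection of a chain of compact
saturated sets without sections has no section. So by Zorn's lemma there is a
minimal compact saturated set $K\subset B$ without a section. It is not empty.
Let $D$ be a disc given by Lemma~\ref{baire}. In each of the two cases we
construct a section of $K$.

\medskip\noindent
\textbf{Case 1.} \emph{$K\cap D$ is totally disconnected.}

By minimality $K'=K\sm\sat D$ has a section $S$. The open subset
$S_K\sm S_{K'}$ of $S_K$ is locally homeomorphic to $K\cap D$, so it has a
basis of compact open sets. Take a compact neighborhood of $S_{K'}$ in $S_K$,
and add finitely many compact open sets covering its frontier. The result is a
compact open subset $Q\supset S_{K'}$ of $S_K$. Delete the closed set
$S_K\sm Q$ from $S$. The leaves of $K$ which miss the remaining surface form a
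compact subset of $\sat D$. So we obtain a section of $K$ by adding, as new
components, finitely many open sets $D'\subset D$ with $K\cap D'$ compact.

\medskip\noindent
\textbf{Case 2.} \emph{$v$ is bounded on $K\cap D$, and no leaf of $K$ meets
$D$ twice.}

\emph{Choice of a circle.} Identify $D$ with $\C$ so that $0\in K$. For each
rational interval of angles, the radii for which the corresponding circular
arc lies in $K$ form a closed set. This set is nowhere dense because $K\cap D$
is. By Baire's theorem there is therefore a closed round disc $\Delta$ about
$0$ for which $Z=K\cap\partial\Delta$ is totally disconnected. By minimality
$K'=K\sm\sat(\inte\Delta)$ has a section $S$. Note that
$K'\cap D=(K\cap D)\sm\inte\Delta$, so that $Z\subset K'$.

\smallskip
\emph{Making $d$ constant on $Z$.} The function $d$ of $S$ is bounded on
$K'\cap D$ by \eqref{compare}. It is also locally constant there. Indeed, let
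$x_j\to x$ in $K'\cap D$ with $d(x_j)=r$, and take $g_1,\dots,g_r$ from
Property~\ref{sheets}. If $g_i(x)=g_k(x)$, then $g_k^{-1}g_i$ maps a
neighborhood of $x$ into $D$. It therefore fixes the points of $K$ near $x$,
which forces $i=k$. Thus $d(x)\ge r$, and semicontinuity gives equality.

Let $n_1,\dots,n_s$ be the values of $d$ on $Z$. Let $\widetilde Z_i$ be the
set of points of $S$ belonging to leaves through $Z\cap\{d=n_i\}$. It is a
closed subset of $S_{K'}$ by Property~\ref{basic}(a). By local constancy,
$e=n_i$ at each point of $\widetilde Z_i$ which is not isolated in $S_{K'}$.
So by Proposition~\ref{weaver} no component of $S_{K'}$ meets two of the
$\widetilde Z_i$. Hence $S_{K'}$ is covered by disjoint open sets
$S_i\supset\widetilde Z_i$ of $S$. Put $\rho=n_1\cdots n_s$, and replace $S$ by
the disjoint union of $\rho/n_i$ copies of $S_i$, for $i=1,\dots,s$. This is
again a section of $K'$, and now $d=\rho$ on $Z$. (If $Z$ is empty, keep $S$
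and put $\rho=1$.)

\smallskip
\emph{Cutting and pasting.} Let $I=\{1,\dots,\rho\}$. Each point of $Z$ has a
neighborhood with $\rho$ disjoint holonomy images in $S$. Since $Z$ is compact
and totally disconnected, it is covered by finitely many \emph{disjoint} open
sets with this property. So there are a neighborhood $N$ of $Z$ in $D$ and a
map
\[
g\colon N\times I\to S,
\]
locally a holonomy map, which sends $Z\times I$ bijectively onto the set of
points of $S$ belonging to leaves through $Z$. A local homeomorphism which is
injective on a compact set is injective near that set. After shrinking, we may
thus assume that $N$ is open, that its closure $\ol N$ in $D$ is compact, and
that $g$ is an open embedding of a neighborhood of $\ol N\times I$.

Let $O\subset S$ be the complement of the two closed sets
$g((\ol N\cap\Delta)\times I)$ and $S_{\sat(K\cap\Delta)}$. Put
\[
R=O\cup g\bigl((N\sm\inte\Delta)\times I\bigr),\qquad J=N\cap\partial\Delta .
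\]
The part of $R$ in $g(N\times I)$ is exactly $g((N\sm\inte\Delta)\times I)$.
So $R$ is a surface with boundary $g(J\times I)$. The points of $R$ which belong
to leaves of $K$ lie in $S_{K'}$. Conversely, a point of $S_{K'}$ lies in $O$
if its leaf misses $\Delta$, and in $g(Z\times I)$ otherwise. So it lies in $R$.

Use $g$ to glue $R$ and $(\inte\Delta\cup J)\times I$ along their entire
boundaries. The result is a Hausdorff surface $S^*$ without boundary. It is
covered by the interior of $R$ and by $\rho$ copies of $\inte\Delta\cup N$,
and the identifications between these are given by $g$. So $S^*$ is a
transverse surface. Finally
\[
S^*_K=S_{K'}\cup\bigl((K\cap\Delta)\times I\bigr)
\]
is compact and contains a point of every leaf of $K$. Thus $S^*$ is a section
of $K$, contrary to the choice of $K$.
\end{proof}

\begin{proof}[Proof of Theorems A and 1]
By Proposition~\ref{exist} and Lemmas~\ref{open} and~\ref{bad}, some compact
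saturated neighborhood $X$ of $B$ has a section $S$. Suppose that there is a
point $a\in S_B$. A small closed disc about $a$ in $S$ is a continuum in $S_X$.
By Proposition~\ref{weaver} and \eqref{compare}, $v$ is bounded on this disc,
contrary to the definition of $B$. So $B$ is empty, and $\cF$ is a Seifert
fibration by Lemma~\ref{bad}.
\end{proof}

\section{The limit measure and the proof of Theorem 2}\label{sec:form}

This section does not depend on Sections~\ref{sec:braid} and~\ref{sec:two}.
Call a disc $D$ \emph{simple} for a closed saturated set $K$ if $D$ meets $K$,
no leaf of $K$ meets $D$ twice, and $v$ is either bounded or identically
infinite on $K\cap D$. We make the following assumptions.
\begin{itemize}
\item $\cF$ is oriented, $C^1$ and $p$-dimensional, and $B$ is compact.
\item $\omega$ is a closed $p$-form defined near a compact saturated
neighborhood $X$ of $B$, and $\int_L\omega>0$ for all compact leaves
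$L\subset B$.
\item Every non-empty closed saturated set has a simple disc.
\end{itemize}
Cut $\omega$ off outside $X$, multiply by a partition of unity, and integrate
over plaques. This gives a continuous function $f$ on $T$ with compact support
such that
\begin{equation}\label{sum}
\int_L\omega=\sum_{x\in L\cap T}f(x)\qquad\text{for all compact leaves }L\subset X.
\end{equation}

\begin{prop}\label{proper}
For every $c$, the function $v$ is bounded on the union of the compact leaves
$L\subset X$ with $\int_L\omega\le c$.
\end{prop}

\begin{proof}
Suppose that $v(L_j)\to\infty$ for a sequence of such leaves. Along a
subsequence, the uniform probability measures on the sets $L_j\cap T$ converge
vaguely to a holonomy invariant measure $\mu$ on $T$. It has mass at most $1$
and is supported in $B$. It is not zero, by Property~\ref{basic}(b) with $W=X$
and $O$ relatively compact. By \eqref{sum}, $\int f\,d\mu\le0$.

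The relation of lying on the same leaf is a countable disjoint union of graphs
of holonomy maps restricted to Borel sets. So for every invariant measure $\nu$
and every Borel function $\varphi\ge0$ we have the mass transport identity
(see \cite{FM})
\[
\int\sum_{y\in L_x\cap T}\varphi(x,y)\,d\nu(x)
=\int\sum_{y\in L_x\cap T}\varphi(y,x)\,d\nu(x).
\]
First let $\nu$ be the restriction of $\mu$ to the non-compact leaves. If
$\nu\ne0$, take a simple disc $D$ for the saturation of its support, and put
$\varphi(x,y)=1_D(x)$. The left side is infinite and the right side is at most
$1$. So $\nu=0$, and $\mu$ is carried by the compact leaves in $B$. Now apply
the identity to $\mu$ and to the positive and negative parts of
$\varphi(x,y)=f(x)/v(x)$. We get the contradiction
\[
\int f\,d\mu=\int\frac1{v(x)}\Bigl(\int_{L_x}\omega\Bigr)d\mu(x)>0.\qedhere
\]
\end{proof}

The next proposition takes the place of the Moving Leaf Proposition of
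\cite{EMS}. We need Newman's theorem \cite{Ne}: a periodic homeomorphism of a
connected manifold which fixes a non-empty open set pointwise is the identity.

\begin{prop}\label{moving}
Let $D$ be a disc in $\inte X$ which meets $B$.
\begin{itemize}
\item[(i)] If $v=\infty$ on $B\cap D$, then $D\subset B$.
\item[(ii)] If $D$ is simple for $B$, then $v=\infty$ on all of $D$.
\end{itemize}
\end{prop}

\begin{proof}
A leaf $L$ outside $B$ has a finite holonomy group $H_L$. By Reeb's local
stability theorem, each nearby leaf $L'$ covers $L$ under a tubular projection
with degree $\#H_L/\#H_{L'}$. Since $\omega$ is closed, $\#H_L\int_L\omega$
therefore has a constant value $c_U$ on each component $U$ of $\inte X\sm B$.
By Proposition~\ref{proper}, $v$ is bounded on $U$, and hence on $\ol U$. If
$U$ meets $D$, then $U\cap D$ has a frontier point $b$ in $D$. This point lies
in $B$, and $v(b)<\infty$. This proves (i).

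For (ii) it remains to exclude that $v\le m<\infty$ on $B\cap D$. Assume this,
let $U$ and $b$ be as above, and let $h$ be a holonomy germ of $L_b$ at $b$. It
preserves $U$, and it fixes $B\cap D$ pointwise because $D$ is simple. So the
germ $h'$ which equals $h$ on $U$ and the identity elsewhere is the germ of a
homeomorphism. It is periodic, since $v$ is bounded on $U$. Every neighborhood
of $b$ meets the complement of $\ol U$, since $b\in B$. By Newman's theorem,
applied to a connected invariant neighborhood of $b$, the germ $h'$ is trivial.

Thus the finitely generated holonomy group of $L_b$ fixes all points of
$U\cap D$ near $b$. The leaves through these points have trivial holonomy and
cover $L_b$ with degree one. Hence
\[
c_U=\int_{L_b}\omega\le m\max|f|.
\]
This bound does not depend on $U$. By Proposition~\ref{proper}, $v$ is bounded
on $D\sm B$, and so on $D$. This is impossible because $D$ meets $B$.
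\end{proof}

\begin{proof}[Proof of Theorem 2]
Lemma~\ref{baire}, with single points as the $E_i$, provides simple discs. So
the assumptions of this section hold with $X=M$. If $B$ were not empty,
Proposition~\ref{moving}(ii) would give a disc meeting only non-compact leaves,
and there would be uncountably many of them.
\end{proof}

\section{The Epstein hierarchy and Theorems $1'$ and $2'$}\label{sec:hier}

It only remains to translate the hypotheses of these two theorems.

\begin{lem}\label{translate}
We have $B=B_1\cup N_0$, and each $N_\alpha$ is closed in
$B_\alpha\sm B_{\alpha+1}$. If $B_\infty=\emptyset$, every non-empty closed
saturated set has a simple disc.
\end{lem}

\begin{proof}
Let $D$ be a disc and let $x\in D$ lie on a compact leaf. We claim that, given
$m$, the function $v$ is bounded on the leaves which pass close enough to $x$
and meet $D$ at most $m$ times. Let $W\subset\sat D$ be a compact neighborhood
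of $L_x$. By Property~\ref{basic}(b), such a leaf has at most $n$ plaques
meeting $W$, for a fixed $n$. By Property~\ref{basic}(a), in a chain of at most
$n+1$ plaques starting close enough to $x$, every plaque meets $W$. So the leaf
has at most $n$ plaques.

The first two assertions follow at once. For the third, let $K$ be the given
set. The least ordinal $\beta$ with $K\not\subset B_\beta$ is a successor. So
some disc meets $K$ and is met by its leaves a bounded number of times. Shrink
it by Property~\ref{basic}(c). If it then meets a compact leaf of $K$, shrink it
once more by the claim.
\end{proof}

\begin{proof}[Proof of Theorems $1'$ and $2'$]
By second countability the hierarchy becomes stationary at a countable ordinal.
So the leaves of $B_\infty$ meet no disc a bounded number of times, unless they
all miss it. Hence $B_\infty\cap T$ has no isolated point, and each set
$\{v\le m\}$ is nowhere dense in it. Baire's theorem now gives the description
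of $B_\infty$ stated after Theorem $2'$.

Suppose that (i) and (ii) of Theorem $1'$ fail, and put $p=\dim\cF$. The union
of the non-compact leaves is then the union of $B_\infty$ and of countably many
$N_\alpha$. These sets are locally compact by Lemma~\ref{translate}, and have
dimension at most $p$. The product of a continuum with a $p$-cube has dimension
greater than $p$ \cite{Hu}. So each of these sets meets $T$ in a countable union
of totally disconnected compact sets, and Theorem A gives (iii).

Suppose that (i) and (iii) of Theorem $2'$ fail. By Lemmas~\ref{translate}
and~\ref{bad}, the assumptions of Section~\ref{sec:form} hold and
$B\ne\emptyset$. By Proposition~\ref{moving}(ii), a small simple disc for $B$
meets only non-compact leaves, each of them once. So it lies in $N_0$, and
$N_0\neq\emptyset$. Proposition~\ref{moving}(i), applied to small discs which
meet $N_0$ and miss $B_1$, shows that $N_0$ is open. It is also closed in
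$M\sm B_1$, and (ii) follows.
\end{proof}

\end{document}
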